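# Stellar Kinematics of the Milky Way Galaxy to All Orders in the Gravitational Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract:**

It has been proposed that the nonlinear interaction of gravitational fields can replace dark matter in the rotation of the Galaxy. We bound this interaction in the exact Einstein equations. The galaxy is stationary, axisymmetric and isolated, and it may have pressure, differential rotation and a spinning central black hole. We assume that the Newtonian potentials of its mass, momentum and pressure are at most $\varepsilon^2$, $\varepsilon^3$ and $\varepsilon^4$, in units with $G=c=1$. We assume neither a nearly flat metric nor a post-Newtonian expansion. Away from the nucleus, we prove that the frame-dragging speed is below $7\varepsilon^3$. We also prove that the squared rotational speed, averaged over a radial interval, is Newtonian up to an explicit error of the optimal order $\varepsilon^4$. For Milky Way parameters, all relativistic effects together change the root mean square speed around the solar circle by less than 0.4 km/s. The inverse-distance field found by Biswas in his interaction model cancels when it is averaged over the star.

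## 1. Introduction:

Flat rotation curves **[1]** are usually attributed to dark matter or to modified dynamics **[2]**. A third proposal appeals to the nonlinearity of gravity. Biswas **[3, 4]** combines the metric perturbations of a galaxy and a star as $h_1+h_2-h_1h_2$. He obtains an extra $1/r$ field and the speed $v^2=3GM_\bullet\mathrm g/10c^2$, where $M_\bullet$ is the central mass and $\mathrm g$ is the star's surface gravity. Within general relativity, large effects have been ascribed to field self-interaction **[5]** and to frame dragging **[6, 7]**. It has also been argued that post-Newtonian power counting fails for galaxies **[8]**.

The replies so far leave a gap.

- The calculations of **[9–11]** are perturbative, so they cannot exclude solutions that the expansion misses. The analysis in **[12]** concerns a particular exact model.
- The closest work is that of Costa and Natário **[13]**, who need only stationarity. They constrain the gravitomagnetic field from lensing observations and show that the nonlinear source terms have a repulsive sign. For the size of those terms they rely on post-Newtonian theory.
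- Existence theorems **[14]** construct solutions near Newtonian ones, but do not exclude others.
- Maximum principles **[15]** give the sign of the dragging rate and bound it by the angular velocity of the source or by boundary values. Such bounds still allow dragging as fast as the stars.

We close this gap for axisymmetric galaxies, with an estimate that holds for every solution whose sources have post-Newtonian size. To our knowledge it is the first non-perturbative error bound for the Newtonian rotation curve. Section 2 gives an exact identity for circular orbits, and Section 3 bounds the metric. Section 4 derives the rotation law and corrects the result of **[3]**. Section 5 treats the Sun.

## 2. Geodesic motion in stationary spacetime:

We put $G=c=1$. A stationary axisymmetric spacetime without meridional circulation has the metric

$$ds^2=-e^{2\nu}dt^2+\rho^2B^2e^{-2\nu}(d\varphi-\omega\,dt)^2+e^{2\mu}(d\rho^2+dz^2).\tag{1}$$

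We regard $(\rho,\varphi,z)$ as cylindrical coordinates on Euclidean $\mathbb R^3$, with radius $r$, gradient $\nabla$ and Laplacian $\Delta$. Put $\mathcal Lf=\nabla\cdot(B\nabla f)$ and $\Delta_2=\partial_\rho^2+\partial_z^2$, and define

$$\chi=\frac{e^{2\nu}}{\rho B},\qquad u=\ln\chi,\qquad w=\frac\omega\chi,\qquad \mathbf D=\frac{\nabla\omega}{\chi}=\nabla w+w\nabla u.\tag{2}$$

Here $w$ is the dragging speed. Since $g_{tt}=-e^{2\nu}(1-w^2)$, static observers exist exactly where $|w|<1$.

Let $\tilde E,\tilde J,\tilde S$ be the energy density, azimuthal momentum density and azimuthal stress seen by observers of zero angular momentum. Let $P$ be the sum of the two meridional normal stresses. All four include the volume factor $Be^{2\mu}=\sqrt{-g}/\rho$. With $\tilde\sigma=\tilde E+\tilde S+P$, the exact Einstein equations give **[16]**

$$\mathcal L\nu=4\pi(\tilde\sigma+q),\qquad q=\frac{B|\mathbf D|^2}{8\pi},\tag{3}$$

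$$\nabla\cdot(B\mathbf D/\chi)=-16\pi\tilde J/\chi,\tag{4}$$

$$\Delta_2(\rho B)=8\pi\rho P,\tag{5}$$

$$\Delta_2(\mu+\nu)=8\pi\tilde S/B+\tfrac34|\mathbf D|^2-|\nabla\nu|^2.\tag{6}$$

In Eq. (3) the term $q\ge0$ gravitates like unseen matter, so it is the term we must control.

Astronomical velocities refer to static observers. Denote their densities by $E,J,S$, with the same volume factor, and put

$$\sigma=E+S+P,\qquad \gamma^2=(1-w^2)^{-1},\qquad Y=2J-w(E+S).$$

The two frames are related by a boost of speed $w$:

$$\tilde E+\tilde S=\gamma^2[(1+w^2)(E+S)-4wJ],\qquad \tilde J=\gamma^2[(1+w^2)J-w(E+S)].$$

It follows that

$$2\tilde J+w(\tilde E+\tilde S)=Y,\qquad \tilde\sigma-\sigma=-2\gamma^2wY.\tag{7}$$

Now consider a $C^1$ family of timelike circular geodesics in the plane $z=0$, with angular velocity $\Omega(\rho)=d\varphi/dt$. The rotation curve is $v=\rho\Omega$. The vector $\partial_t+\Omega\partial_\varphi$ has norm

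$$Z=e^\nu\sqrt{1-\beta^2},\qquad \beta=\lambda v-w,\qquad \lambda=Be^{-2\nu}.$$

An orbit of a Killing field is a geodesic precisely when the gradient of its norm vanishes there. Along the family, $Z$ therefore changes only through $\Omega$:

$$d\ln Z=-\frac{\lambda\beta}{1-\beta^2}\,\rho\,d\Omega,\qquad \rho\,d\Omega=dv-v\,d\ln\rho .$$

Rearranging gives the exact identity

$$v^2\,d\ln\rho=d\Big[\nu+\tfrac12\ln(1-\beta^2)+\tfrac12v^2\Big]+\eta\,(dv-v\,d\ln\rho),\qquad \eta=\frac{\lambda\beta}{1-\beta^2}-v.\tag{8}$$

The integral of Eq. (8) contains no derivative of the metric. Bounds on the values of $\nu$, $B$ and $w$ will thus suffice.

## 3. Spacetime perturbation for an isolated galaxy:

Write $U[f](x)=\int f(y)\,|x-y|^{-1}d^3y$, and likewise for measures. Fix $0<\varepsilon\le10^{-2}$ and a radius $r_0$ that encloses the black hole and its ergoregion. Put

$$r_1=r_0/\varepsilon,\qquad r_2=r_0/\varepsilon^3.$$

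We call the ball $r\le r_1$ the nucleus and define its mass by its gravitational flux. The Newtonian model of the galaxy is then

$$M_\bullet=\frac1{4\pi}\oint_{r=r_1}B\,\partial_r\nu\,dA,\qquad dm=\sigma\,\mathbf 1_{r>r_1}\,d^3x,\qquad U=U[m]+\frac{M_\bullet}r.\tag{9}$$

The measure $m$ is the usual active (Tolman) mass. We allow $r_0=0$. In that case there is no nucleus, and all terms and conditions that refer to it are dropped.

Our hypotheses are as follows.

**(H1) Isolation and regularity.** The horizon, if present, is a compact part $H$ of the axis inside $r<r_0$. The functions $\nu,\omega,\mu$ are smooth on $\mathbb R^3\setminus H$, and $\nu$ is bounded above. The function $B$ is smooth and positive on $\mathbb R^3$. On the rest of the axis, $e^{\mu+\nu}=B$. The matter has compact support disjoint from $H$. At infinity $\nu,\mu,w\to0$ and $B\to1$.

**(H2) Ordinary matter.** The dominant energy condition holds and the principal pressures are non-negative. For $r\ge r_0$, static observers exist and $|J|\le E/4$.

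**(H3) Size of the sources.** Everywhere, $U_J:=U[\,|J|\mathbf 1_{r\ge r_0}]\le\varepsilon^3$ and $U[P]\le\varepsilon^4$. For $r\ge r_2$, $U\le\varepsilon^2$.

No equation of state, rotation law or bound on the density is required.

The measures $\sigma\,d^3x$, $|J|\,d^3x$ and $P\,d^3x$ are locally measured amounts multiplied by a redshift factor. That factor is at most 1, because $\nu\le0$, as shown in Section 3.3. It is therefore enough to check (H3) with the locally measured amounts.

### 3.1 The Green function

Eq. (5) says that the four-dimensional Laplacian of $B$ is $8\pi P$, if $\rho$ is read as the radius in three of the four dimensions. This lifting is standard; see Pareja **[15]**. Hence

$$B(X)=1-\frac2\pi\int_{\mathbb R^4}\frac{P(X')}{|X-X'|^2}\,d^4X'.$$

In both $\mathbb R^3$ and $\mathbb R^4$ the squared distance is $\rho^2+\rho'^2-2\rho\rho'\cos\alpha+(z-z')^2$, with $0\le\alpha\le\pi$. The volume elements are $2\rho'\,d\alpha\,d\rho'dz'$ and $2\pi\rho'^2\sin\alpha\,d\alpha\,d\rho'dz'$ respectively. Their ratio is $\pi\rho'\sin\alpha\le\pi|x-y|$. Therefore

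$$0\le1-B\le2U[P]\le2\varepsilon^4,\qquad |\nabla B(x)|\le4\int\frac{P(y)}{|x-y|^2}\,d^3y.\tag{10}$$

The Riesz composition formula $\int|x-\xi|^{-2}|\xi-y|^{-2}d^3\xi=\pi^3/|x-y|$ now gives

$$\frac1{4\pi}\int\frac{|\nabla B(\xi)|}{|x-\xi|^2}\,d^3\xi\le\pi^2U[P](x)\le\pi^2\varepsilon^4.\tag{11}$$

By Eq. (10), $\mathcal L$ is uniformly elliptic. It therefore has a Green function, $\mathcal L\mathcal G(\cdot,y)=-4\pi\delta_y$, for which $F=|x-y|\,\mathcal G(x,y)$ lies between two positive constants **[17]**. Let $F_*=\sup F$. From $\Delta(B\mathcal G)=-4\pi\delta_y+\nabla\cdot(\mathcal G\nabla B)$ and Liouville's theorem,

$$B(x)\mathcal G(x,y)=\frac1{|x-y|}+\frac1{4\pi}\int\mathcal G(\xi,y)\,\nabla B(\xi)\cdot\nabla_\xi\frac1{|x-\xi|}\,d^3\xi .$$

With $d_1=|x-\xi|$ and $d_2=|\xi-y|$, we have

$$\frac{|x-y|}{d_1^2d_2}\le\frac1{d_1d_2}+\frac1{d_1^2}\le\frac3{2d_1^2}+\frac1{2d_2^2}.$$

Eq. (11) then yields $|BF-1|\le2\pi^2\varepsilon^4F_*$, and so $|F-1|\le(2+2\pi^2)\varepsilon^4F_*$. Taking the supremum gives $F_*\le(1-21.8\,\varepsilon^4)^{-1}$. Consequently

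$$\frac{1-\delta}{|x-y|}\le\mathcal G(x,y)\le\frac{1+\delta}{|x-y|},\qquad\delta=22\varepsilon^4.\tag{12}$$

We write $V[f]$ for the potential formed with $\mathcal G$, so that $\mathcal LV[f]=-4\pi f$.

### 3.2 The dragging speed

Off the axis, Eqs. (3)–(5) give

$$\mathcal Lu=8\pi(\tilde E+\tilde S)+B|\mathbf D|^2,\qquad \nabla\cdot(B\mathbf D)=B\,\mathbf D\cdot\nabla u-16\pi\tilde J.$$

Take the divergence of $B\nabla w=B\mathbf D-wB\nabla u$ and use Eq. (7). This gives

$$\mathcal Lw=wB\big(|\nabla u|^2-|\mathbf D|^2\big)-8\pi Y.$$

The bracket has no definite sign. To remove this difficulty, put $w=\sin\theta$ with $|\theta|<\pi/2$, which is possible for $r\ge r_0$. Then $\cos\theta\,\mathcal L\theta=\mathcal Lw+\gamma^2wB|\nabla w|^2$. By Eq. (2),

$$(1-w^2)\big(|\nabla u|^2-|\mathbf D|^2\big)+|\nabla w|^2=|\nabla u-w\mathbf D|^2 .$$

Hence

$$\cos\theta\;\mathcal L\theta=\gamma^2wB\,|\nabla u-w\mathbf D|^2-8\pi Y.\tag{13}$$

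This is one component of the familiar sigma-model form of the field equations. Its use here is that the whole nonlinear term has the sign of $\theta$.

The matter term has the opposite sign only where $wY>0$. By (H2),

$$wY>0\quad\Longrightarrow\quad |w|<\tfrac12,\qquad\gamma^2<\tfrac43,\qquad |Y|\le2|J|.\tag{14}$$

Thus $\mathcal L|\theta|\ge-4\pi(8/\sqrt3)|J|$ on the open set $\{r>r_0,\ \theta\ne0\}$. This set avoids the axis, where $w=0$. On it the function

$$|\theta|-\frac8{\sqrt3}\,V[\,|J|\mathbf 1_{r\ge r_0}]-\frac{\pi r_0}{2(1-\delta)}\,\mathcal G(x,0)$$

is $\mathcal L$-subharmonic. It is non-positive where $\theta=0$, and it tends to zero at infinity. It is also non-positive on $r=r_0$, because $|\theta|<\pi/2$ however strong the field is there. The maximum principle and Eq. (12) give

$$|w|\le|\theta|\le5U_J+1.6\,\frac{r_0}r\qquad(r\ge r_0).\tag{15}$$

### 3.3 The potential

By Eq. (3), $\nu$ is $\mathcal L$-subharmonic off $H$. It is bounded above and $H$ has zero capacity, so it extends subharmonically across $H$. Since it vanishes at infinity, the Riesz decomposition **[18]** expresses $-\nu$ as the potential of a positive measure. In particular $\nu\le0$.

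Let $m_\bullet$ be the part of this measure in the nucleus. Its total mass is $M_\bullet$. With $k=q+\tilde\sigma-\sigma$, we have exactly

$$-\nu=V[m+m_\bullet]+V[k\,\mathbf 1_{r>r_1}].\tag{16}$$

We bound the last term from both sides.

*Lower bound.* Eqs. (7) and (14) give $k\ge-n$, where $n=\frac{16}3|w||J|\,\mathbf 1_{r\ge r_0}$. Insert Eq. (15) and use

$$\frac1{|y|\,|x-y|}\le\frac1{|x|}\Big(\frac1{|y|}+\frac1{|x-y|}\Big).$$

With (H3), the result is

$$-V[k\,\mathbf 1_{r>r_1}]\le V[n]\le27\varepsilon^3U_J+18\varepsilon^3\frac{r_0}r.\tag{17}$$

*Upper bound.* Put $\psi=-\ln\cos\theta\ge0$. By Eqs. (13) and (7),

$$\mathcal L\psi=\gamma^4B\big(|\nabla w|^2+w^2|\nabla u-w\mathbf D|^2\big)+4\pi(\tilde\sigma-\sigma).$$

The vectors $\nabla w$ and $w(\nabla u-w\mathbf D)$ add up to $\mathbf D/\gamma^2$. The first term is therefore at least $\frac12B|\mathbf D|^2=4\pi q$, and

$$\mathcal L\psi\ge4\pi k.\tag{18}$$

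Both sides are smooth, so this holds on the axis too. Eq. (18) is the repulsive sign noted in **[13]**, written for $\frac12\ln(-g_{tt})=\nu-\psi$. We now combine it with the attractive sign in Eq. (3) to obtain a two-sided estimate.

First we cut out the strong-field region. For $r\ge r_1/2$, Eq. (15) gives $|\theta|\le3.21\varepsilon$, and so $\psi\le5.2\varepsilon^2$. Define

$$f=\psi-6\varepsilon^2r_1\,\mathcal G(x,0).$$

By Eq. (12), $f<-6.6\varepsilon^2$ on $r=r_1/2$, while $f>-6.6\varepsilon^2$ for $r\ge r_1$. Let $\Psi=\max(f,-6.6\varepsilon^2)$ for $r\ge r_1/2$, and let $\Psi=-6.6\varepsilon^2$ inside. Then $\Psi$ is constant near the joining sphere and equals $f$ outside the nucleus. If $r_0=0$, take $\Psi=\psi$.

Kato's inequality states that $\mathcal L\max(f,C)\ge\mathbf 1_{f>C}\,\mathcal Lf$ as distributions, for any constant $C$. It gives

$$\mathcal L\Psi\ge4\pi\big(k\,\mathbf 1_{r>r_1}-n\big)\quad\text{on }\mathbb R^3.$$

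So $\Psi+V[k\mathbf 1_{r>r_1}]-V[n]$ is $\mathcal L$-subharmonic. By Eq. (16) and (H1) it tends to zero at infinity, and hence it is non-positive. Since $\psi\ge0$,

$$V[k\,\mathbf 1_{r>r_1}]\le V[n]+6(1+\delta)\,\varepsilon\,\frac{r_0}r\qquad(r\ge r_1).\tag{19}$$

Combining Eqs. (12), (16), (17) and (19), we obtain

$$\big|\nu+U[m+m_\bullet]\big|\le22\varepsilon^4\,U[m+m_\bullet]+27\varepsilon^3U_J+7\varepsilon\,\frac{r_0}r\qquad(r\ge r_1).\tag{20}$$

For $r\ge r_2$ we have $r_0/r\le\varepsilon^3$ and $r_1/r\le\varepsilon^2$. The latter gives $|U[m_\bullet]-M_\bullet/r|\le\varepsilon^4/(1-\varepsilon^2)$. Eqs. (10), (15) and (20) therefore prove the following.

**Theorem 1.** *Every solution of the Einstein equations of the form (1) that satisfies (H1)–(H3) obeys, for $r\ge r_2$,*

$$|B-1|\le2\varepsilon^4,\qquad|w|\le6.6\,\varepsilon^3,\qquad|\nu+U|\le9\varepsilon^4.\tag{21}$$

*If there is no nucleus, then $|w|\le5\varepsilon^3$ and $|\nu+U|\le49\varepsilon^6$ everywhere.*

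### 3.4 Proper distances

By Eq. (21), $\rho$ equals the circumferential radius $\rho Be^{-\nu}$ up to a relative error of order $\varepsilon^2$. The function $\mu$ does not enter the orbits, but we can check that it does not distort meridional distances. For this subsection only, assume also that $\nu\ge-1$ outside the nucleus and that $|\mu|\le1$ on its boundary.

Put $\zeta=\mu+\nu$. By (H2), $0\le2\tilde S\le\tilde\sigma$, so Eq. (6) gives

$$|\Delta_2\zeta|\le6\pi(\tilde\sigma+q)/B+|\nabla\nu|^2.$$

The Riesz decompositions of $\nu$ and $e^\nu$ give $V[\tilde\sigma+q]\le|\nu|$ and $V[e^\nu B|\nabla\nu|^2]\le4\pi(1-e^\nu)\le4\pi|\nu|$.

The Dirichlet Green function of $-\Delta_2$ on $\rho>0$ is

$$\frac1{2\pi}\int_0^\pi\frac{\rho\rho'\sin\alpha}{|x-y|^2}\,d\alpha\le\frac1{4\pi}\oint\frac{\rho'\,d\varphi'}{|x-y|}.$$

The half-plane potential of $|\Delta_2\zeta|\mathbf 1_{r>r_1}$ is therefore at most $1.001(\frac32+e)|\nu|$. Also $\zeta=\ln B$ on the axis and $|\zeta|\le2$ on $r=r_1$. The maximum principle gives

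$$|\zeta|\le2.01\varepsilon^4+\frac4\pi\arctan\frac{2r_1\rho}{r^2-r_1^2}+4.23\,|\nu|.$$

Hence $|\mu|\le8\varepsilon^2$ for $r\ge r_2$.

## 4. The kinematics of the orbiting star:

### 4.1 The rotation law

Take the orbits of Section 2 on an interval $0<a\le\rho\le b$ with $a\ge r_2$, and suppose $|v|\le\varepsilon$. Theorem 1 gives $0\le-\nu\le1.001\varepsilon^2$. From this we obtain in turn

$$|\lambda-1|\le2.01\varepsilon^2,\qquad|\beta-v|\le9\varepsilon^3,\qquad|\beta|\le1.001\varepsilon .$$

The two correction terms in Eq. (8) then satisfy

$$|\eta|\le|\beta-v|+|\beta|\,\Big|\frac\lambda{1-\beta^2}-1\Big|\le13\varepsilon^3,$$

$$\tfrac12\big|\ln(1-\beta^2)+v^2\big|\le\tfrac12|\beta^2-v^2|+\frac{\beta^4}{4(1-\beta^2)}\le10\varepsilon^4 .$$

The square bracket in Eq. (8) thus differs from $-U$ by at most $19\varepsilon^4$ at each end of the interval.

The Newtonian rotation curve is $v_N^2=-\rho\,\partial_\rho U$, so $\int_a^bv_N^2\,d\ln\rho=U(a)-U(b)$. Let $\langle\cdot\rangle$ denote the average over $[a,b]$ with respect to $\ln\rho$. Integrating Eq. (8) gives our main result.

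**Theorem 2.** *Assume (H1)–(H3). Let a $C^1$ family of circular geodesics in the plane $z=0$ have $|v|\le\varepsilon$ on $[a,b]$, where $a\ge r_2$. Let $T=\int_a^b|dv|$ be the total variation of its speed. Then*

$$\boxed{\;\big|\langle v^2\rangle-\langle v_N^2\rangle\big|\le\varepsilon^4\left[13+\frac{38+13\,T/\varepsilon}{\ln(b/a)}\right].\;}\tag{22}$$

This includes every order of interaction among the black hole, the disk and their fields. An extra inverse field $v_0^2/\rho$ would add $v_0^2$ to $v^2$. So $v_0^2$ cannot exceed the right side of Eq. (22).

The order $\varepsilon^4$ is optimal. Take a static fluid ball with a fixed smooth density profile, mass $M$ and radius proportional to $M/\varepsilon^2$. In its equatorial plane, $\rho$ is the isotropic radius. Outside the ball,

$$v^2=\frac M\rho\Big(1+\frac M{2\rho}\Big)^{-6}=v_N^2-\frac{3M^2}{\rho^2}+\dots$$

At a few radii from the centre, the difference is of order $\varepsilon^4$.

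### 4.2 The extended star in the interaction model

The model of **[3]** is not an exact solution of the Einstein equations, so we treat it separately. Let the star have density $\varrho$, mass $m_*$, potential $U_*=U[\varrho]$ and binding energy $W=\frac12\int\varrho\,U_*$. Let $U_g$ be the galactic potential. Eqs. (17) and (20) of **[3]** give each element of the star the acceleration

$$\nabla(U_g+U_*-2U_gU_*).$$

Exchanging the two integration variables shows that $\int\varrho\nabla U_*=0$ and that

$$\int\varrho\,U_g\nabla U_*=-\frac12\iint\varrho(x)\varrho(y)\,[U_g(x)-U_g(y)]\,\frac{x-y}{|x-y|^3}\,d^3x\,d^3y .$$

Only differences of $U_g$ across the star survive. Let $g_{\max}$ be the largest value of $|\nabla U_g|$ on the convex hull of the star. The last integral has norm at most $Wg_{\max}$, and $|\int\varrho\,U_*\nabla U_g|\le2Wg_{\max}$. For any shape and density, the centre-of-mass acceleration therefore satisfies

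$$|\mathbf a-\mathbf a_{\rm Newton}|\le\frac{6W}{m_*}\,g_{\max}.\tag{23}$$

This cancellation is classical, and the remainder is of the type studied by Nordtvedt **[19]**. The $1/r$ field in **[3]** arises in Eqs. (42)–(45) there. Those equations give the star's self-field the single direction $\hat{\boldsymbol r}$, although it points in opposite directions on opposite sides of the star.

## 5. Rotational motion of the Sun:

Take $\varepsilon=2\times10^{-3}$, so that $\varepsilon c\approx600$ km/s. The conditions in (H3) hold if the Newtonian potential of the smoothed stars and gas is shallower than about $(600\ \text{km/s})^2$, and if their potential-weighted root mean square speed is below 600 km/s. We adopt these as the astronomical input.

The mass of Sgr A* is $4.3\times10^6M_\odot$ **[20]**. We choose $r_0=10^{-5}$ pc, which is about 50 gravitational radii. Then

$$r_1=0.005\ \text{pc},\qquad r_2=1.25\ \text{kpc},\qquad\varepsilon^3c\approx2.4\ \text{m/s},\qquad\varepsilon^4c^2\approx1.44\ (\text{km/s})^2.$$

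By Theorem 1, the dragging speed beyond 1.25 kpc satisfies

$$|w|\,c<16\ \text{m/s}.\tag{24}$$

The Milky Way-like model of **[7]** needs 42 km/s at 24 kpc. This exceeds the bound by a factor of more than 2500, so no spacetime satisfying our hypotheses contains it.

For the rotation curve we allow a total variation of up to 600 km/s. Theorem 2 gives

$$\big|\langle v^2\rangle-\langle v_N^2\rangle\big|<\begin{cases}165\ (\text{km/s})^2&\text{from 6 to 10 kpc},\\[2pt]100\ (\text{km/s})^2&\text{from 8 to 20 kpc}.\end{cases}\tag{25}$$

At a speed near 220 km/s, the first line makes the root mean square speed around the solar circle Newtonian to within 0.4 km/s.

On the second interval, the measured curve **[21]** has $\langle v^2\rangle>4\times10^4\ (\text{km/s})^2$. To indicate the size of the deficit, treat the baryonic mass $5.04\times10^{10}M_\odot$ used in **[3]** as a point. It gives $\langle v_N^2\rangle\approx1.8\times10^4\ (\text{km/s})^2$. Relativity can supply less than 0.5% of the difference. A more detailed baryonic model changes $v_N$, but it does not change the bound (25).

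For the uniform Sun of **[3]**, $W/m_*c^2\approx1.3\times10^{-6}$. By Eq. (23), the interaction term is less than $10^{-5}$ of the galactic field. The value 220 km/s in **[3]** also relied on $M_\bullet=4\times10^5M_\odot$. With the measured mass, the same formula gives about 720 km/s.

## 6. Conclusions and remarks:

For an isolated, stationary, axisymmetric galaxy, post-Newtonian size of the sources forces post-Newtonian size of the field. There is no second family of solutions in which nonlinear interaction or frame dragging supports the rotation curve. This remains true with a central black hole of any spin. The speed formula of **[3]** should be replaced by Eq. (22) in general relativity, and by Eq. (23) within the interaction model.

The result has definite limits. Eq. (22) bounds radial averages and not pointwise values. The stars are treated as a smooth source without meridional circulation, and ergoregions outside $r_0$ are excluded by hypothesis. Bars, spiral arms and the time-dependent many-body effects conjectured in **[8]** are not covered. Neither are proposals that change the boundary conditions **[22]**. Any relativistic explanation of the rotation curve without additional mass must give up at least one of our assumptions.

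**Data Availability:** No new data or simulations were produced. The numbers in Section 5 follow from the stated inputs and the cited measurements.
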